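\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\hM}{\widehat{\mathcal{M}}}
\newcommand{\hf}{\widehat f}
\newcommand{\hR}{\widehat R}
\newcommand{\hp}{\widehat p}
\newcommand{\hm}{\widehat m}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator*{\argmin}{arg\,min}

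\title{\bf The price of model selection under a computational budget}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider model selection when the scarce resource is computing time and the models are partially ordered by inclusion. The price of a procedure is the factor by which its budget exceeds the budget $t$ of an oracle that trains only the best model. For nested models with penalties known in advance, Agarwal, Bartlett and Duchi obtained a price of order $\log t$. They left open the case of data-dependent penalties and that of families between the nested and the unstructured ones. We settle both. Consider the sets of models containing no chain of more than $\lceil\log_2t\rceil$ elements. Up to constants, the price is the size of the largest such set when the penalties are known, and the logarithm of the number of such sets when they are data-dependent. The lower bounds hold for every partial order and every procedure that accesses the models through weighted empirical risk minimization. For polynomially many nested models the two prices are $\log t$ and $\log^2t$. For grids with two or more parameters they are of the same order.
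\end{abstract}

\noindent\emph{Keywords:} Model selection; computational oracle inequality; Rademacher penalty; partially ordered set; lower bound.

\noindent\emph{AMS subject classifications:} Primary 68Q32; secondary 62G05, 06A07.

\section{Introduction}\label{sec:intro}

In many learning problems observations are plentiful and computing time is not. A large model then approximates the target well but can be trained on few observations, and a small model has the opposite qualities (see \citet{Hoffmann22} for this trade-off in language modelling). To describe the situation, let $Z$ have an unknown distribution $P$, let $\ell$ be a loss with values in $[0,1]$, and put $R(f):=\Ex\,\ell(Z,f)$. We are given classes $\cF_m$, $m\in\cM$, with minimal risks $R_m:=\inf_{f\in\cF_m}R(f)$. Training in $\cF_m$ during a time $t$ leaves an estimation error bounded by a penalty $\gamma_m$. An oracle that knows the best model and spends $t$ on it thus attains $\min_m\{R_m+\gamma_m\}$. We look for an estimator $\hf$ with
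\begin{equation}\label{eq:goal}
R(\hf)\leq\min_{m\in\cM}\{R_m+C\gamma_m\}
\end{equation}
for a constant $C$. If it is computed in time $Lt$, we call $L$ its \emph{price}.

When time is not counted, inequalities such as \eqref{eq:goal} are obtained by fitting all models and penalizing their empirical risks (\citet{BBM99}, \citet{Massart07}). This has price $|\cM|$. The budgeted problem was introduced by \citet{ADBL11} and developed by \citet{ABD12}. For nested classes they fit only the largest model at each dyadic level of the penalty, and obtain a price of order $\log t$. For unstructured collections they use a bandit algorithm. Bandit methods have since been widely applied to the allocation of training time (\citet{SST16}, \citet{Hyperband}), but these do not exploit inclusions between the classes.

The dyadic grid requires that all penalties be known before any model is trained. Penalties that adapt to $P$ are computed from the data, as are the Rademacher penalties of \citet{Kol01} and \citet{BBL02} and the localized penalties of \citet{LW04}, \citet{BBM05} and \citet{Kol06}. Computing one of them typically costs as much as fitting the model. \citet{ABD12} leave open whether their results extend to such penalties. They also ask what happens for structures between a nested sequence and an unstructured collection. Such structures arise as soon as a model has two size parameters. To our knowledge both questions have remained open, and it was not known whether the factor $\log t$ is necessary for nested models.

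We determine the order of the price for every finite partially ordered family. Let $S=\lceil\log_2t\rceil$, and consider the subsets of $\cM$ without a chain of $S+1$ elements. Let $a(S)$ be their maximal size and $h(S)$ the binary logarithm of their number. The price is of order $a(S)$ for known penalties and of order $h(S)$ for data-dependent ones. Our estimator minimizes a penalized criterion over a random collection of models. A random collection, built from estimated penalties and controlled on an event of large probability, is a device used by \citet{CJ10} in ill-posed regression. Here the collection has to be found without looking at most of the penalties. For this we use the central element theorem of \citet{LS85}.

Section~\ref{sec:back} gives the assumptions, the lower bounds and some examples. Section~\ref{sec:known} treats known penalties. Section~\ref{sec:unknown} defines the estimator for data-dependent penalties, shows that its price is optimal, and extends the upper bound to fast rates. The proofs are in the Appendix.

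\section{Background}\label{sec:back}

\subsection{Notations and basic assumptions}

We write $\log$ for the binary and $\ln$ for the natural logarithm. The budget of the oracle is $t\geq2$, and $S:=\lceil\log t\rceil$. Suprema of empirical processes are assumed measurable and attained.

\paragraph{Partially ordered models.} The index set $(\cM,\preceq)$ is a nonempty finite partially ordered set (poset), and $m\preceq m'$ implies $\cF_m\subset\cF_{m'}$. The \emph{height} of a subset is the maximal size of a chain in it, and its \emph{width} is the maximal size of an antichain. A set of height at most $k$ is a union of $k$ antichains \citep{Mirsky71}, and a set of width $w$ can be partitioned into $w$ chains \citep{Dilworth50}. Put
\[
a(k):=\max\{|X|:X\subset\cM\text{ has height}\leq k\},\qquad
h(k):=\log\#\{X\subset\cM\text{ of height}\leq k\}.
\]
The numbers $a(k)$ are those studied by \citet{GK76}. For integers $j,k\geq1$ we have
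\begin{equation}\label{eq:basic}
1\leq a(k)\leq h(k)\leq|\cM|,\qquad a(jk)\leq j\,a(k),\qquad h(jk)\leq j\,h(k),
\end{equation}
because a set of height at most $jk$ is a union of $j$ sets of height at most $k$.

An \emph{ideal} is a downward closed subset. Let $J(V)$ be the number of ideals of a finite poset $V$. It is also the number of antichains, the empty one included. By \citet{LS85}, every nonempty finite poset has an element that belongs to a fraction between $\delta_0$ and $1-\delta_0$ of its ideals, where $\delta_0=(3-\log5)/4>1/6$. Such an element is called \emph{central}.

\paragraph{Runs and penalties.} A \emph{run} of the model $m$ takes time at most $t$ and uses new independent observations. It returns a function $\hf_m\in\cF_m$, an empirical risk $\hR_m$ and a penalty $\hp_m$.

\begin{assumption}\label{ass:run}
For a given level $\alpha\in(0,1)$ there are deterministic numbers $\gamma_m\geq1/t$, nondecreasing along $\preceq$, such that a run of any model $m$ satisfies, with probability at least $1-\alpha$,
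\begin{equation}\label{eq:run}
R(\hf_m)\leq\hR_m+\hp_m,\qquad\hR_m\leq R_m+\hp_m,\qquad\hp_m\leq\gamma_m.
\end{equation}
\end{assumption}

The first two inequalities are the usual requirements on a penalty. The third only fixes the benchmark: one can take for $\gamma_m$ the largest of suitable quantiles of the $\hp_q$, $q\preceq m$. The $\gamma_m$ may depend on $P$. The $\hp_m$ need be neither monotone nor close to the $\gamma_m$.

\paragraph{Rademacher penalties.} Suppose that a run of $m$ can afford $n_m$ observations, where $1\leq n_m\leq t$ and $n_m$ is nonincreasing along $\preceq$. Let $\hf_m$ minimize the empirical risk over $\cF_m$, and let $\hR_m$ be the minimum. With independent uniform signs $\sigma_i$, put
\[
\widehat\rho_m:=\sup_{f\in\cF_m}\frac1{n_m}\sum_{i=1}^{n_m}\sigma_i\ell(Z_i,f),\qquad
\rho_m(n):=\Ex\sup_{f\in\cF_m}\frac1n\sum_{i=1}^n\sigma_i\ell(Z_i,f).
\]
The following bound is standard (cf.\ \citet{Kol01}, \citet{BBL02}).

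\begin{lem}\label{lem:rad}
Let $x:=\ln(4/\alpha)$. Assumption~\ref{ass:run} holds with $\hp_m=2\widehat\rho_m+4\sqrt{x/n_m}$ and $\gamma_m=2\rho_m(n_m)+7\sqrt{x/n_m}$.
\end{lem}

\subsection{Lower bounds on the price}

A lower bound on time needs a model of computation. We use an optimization oracle, in the spirit of \citet{HK16}. A procedure knows $(\cM,\preceq)$, the sample space and the loss. It has two paid operations.
\begin{itemize}
\item It may draw and inspect an observation, at cost $1$.
\item It may choose $m\in\cM$, arbitrary points $z_1,\dots,z_k$ and real weights $w_1,\dots,w_k$, and obtain a minimizer of $\sum_iw_i\ell(z_i,f)$ over $\cF_m$. This \emph{call} costs $k$.
\end{itemize}
The procedure has no other access to the classes. All other computations are free, including the evaluation of the returned functions. It may be adaptive and randomized, and its output need not belong to any $\cF_m$. An \emph{instance} consists of the sample space, the loss, $P$, the classes, and a rule for choosing among minimizers. In this \emph{oracle model} a run with the Rademacher penalty needs one sample and two calls, so that $n_m=n:=\lfloor t/3\rfloor$.

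\begin{theo}\label{th:lower}
Let $C\geq1$ and $t\geq4(12C)^4$, and put $c:=c_0/(C\log(12C))$, where $c_0>0$ is a numerical constant. Consider a procedure in the oracle model that never spends more than $T$.
\begin{itemize}
\item[(i)] Suppose that on every instance it satisfies \eqref{eq:goal} with probability at least $1/2$, for $\gamma_m=\rho_m(n)+n^{-1/4}$. Then $T\geq c\,h(S)\,t$.
\item[(ii)] Suppose that, on every instance and when given any nondecreasing numbers $\gamma_m\geq\rho_m(n)+n^{-1/4}$, it satisfies \eqref{eq:goal} for these numbers with probability at least $1/2$. Then $T\geq c\,a(S)\,t$.
\end{itemize}
\end{theo}

The term $n^{-1/4}$ only makes the task easier. We include it so that the theorem covers the confidence terms of our upper bounds. For a chain, part (ii) shows that the price $\log t$ of \citet{ABD12} is optimal. This particular conclusion does not depend on the oracle model, as the next result shows.

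\begin{prop}\label{prop:read}
Let $Z\in\{0,1\}^K$ with $K\geq2\sqrt t$, $\cF_m=\{1,\dots,m\}$, $\ell(Z,j)=Z_j$ and $\gamma_m=\sqrt{m\log(2m)/t}$. Suppose that reading the first $m$ coordinates of a new observation costs $m$, and that all computations are free. For every $C\geq1$ there are $c,t_0>0$ such that the following holds for $t\geq t_0$. If a procedure spends at most $T$ and, for every $P$, returns a coordinate satisfying \eqref{eq:goal} with probability at least $1/2$, then $T\geq c\,t\log t$.
\end{prop}

Here $\gamma_m$ has the order of the usual penalty for $m$ functions and $t/m$ observations.

\subsection{Examples of prices}\label{sec:ex}

We compute $a(S)$ and $h(S)$ in four cases. The notation $u\asymp v$ means that $u/v$ is bounded above and below by positive constants.

\paragraph{Case [N] Nested models.} For a chain of $K$ models the number of sets of height at most $S$ is $\sum_{j\leq S}\binom Kj$. Hence
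\[
a(S)=\min(K,S),\qquad h(S)\asymp S\log(1+K/S).
\]
If $K=\lceil t^\beta\rceil$ for a fixed $\beta>0$, the two prices are of order $\log t$ and $\log^2t$.

\paragraph{Case [U] Unstructured models.} For an antichain of $K$ models, $a(S)=h(S)=K$.

\paragraph{Case [G] Grids.} Let $\cM=\{1,\dots,K\}^r$ with the coordinatewise order and a fixed $r\geq2$. The sum of the coordinates splits $\cM$ into between $K$ and $rK$ antichains. Keeping the largest ones gives $a(S)\geq K^{r-1}\min(K,S)/r$. An ideal is determined by $K^{r-2}$ planar sections, each with at most $\binom{2K}K\leq4^K$ possibilities. So $h(S)\leq S\log J(\cM)\leq2SK^{r-1}$. With \eqref{eq:basic} we obtain
\[
a(S)\asymp h(S)\asymp K^{r-1}\min(K,S).
\]
In contrast to Case [N], not knowing the penalties costs only a constant factor.

\paragraph{Case [S] Subsets of variables.} Let $\cM$ consist of all subsets of $\{1,\dots,k\}$. Then $a(S)$ is at least the sum of the $S$ largest coefficients $\binom kj$, and $\log J(\cM)\leq\binom k{\lfloor k/2\rfloor}\log3$ by \citet{Hansel66}. Hence $a(S)\asymp h(S)\asymp2^k\min(1,S/\sqrt k)$.

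\section{Selection with known penalties}\label{sec:known}

In this section the numbers $\gamma_m$ are available in advance. The grid of \citet{ABD12} then extends directly to partial orders.

\subsection{Definition of the estimator}

For $s=1,\dots,S$ take the maximal elements of $\{m:2^{-s-1}<\gamma_m\leq2^{-s}\}$. Let $\hM$ be the union of these antichains, or one arbitrary model if the union is empty. Run each model of $\hM$ once, and put
\begin{equation}\label{eq:select}
\hm\in\argmin_{q\in\hM}\{\hR_q+\hp_q\},\qquad\hf:=\hf_{\hm}.
\end{equation}

\subsection{An upper bound}

\begin{theo}\label{th:known}
Let $\delta\in(0,1)$ and let Assumption~\ref{ass:run} hold with $\alpha=\delta/a(S)$. The estimator makes at most $a(S)$ runs, and with probability at least $1-\delta$,
\[
R(\hf)\leq\min_{m\in\cM}\{R_m+4\gamma_m\}.
\]
\end{theo}

\section{Selection with data-dependent penalties}\label{sec:unknown}

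We now assume nothing about the values $\gamma_m$. The only way to learn about the penalty of a model is to run it.

\subsection{Definition of the estimator}\label{sec:def}

The collection $\hM$ is built in two steps.

\paragraph{Step 1.} Remove a largest antichain from $\cM$, then a largest antichain from what remains, and so on, $S$ times in all. Let $A$ be the set of removed models and $B:=\cM\setminus A$. Run every model of $A$.

\paragraph{Step 2.} Order $B\times\{1,\dots,S\}$ coordinatewise. The pair $(m,s)$ stands for the question whether the penalty of $m$ is at most $2^{-s}$. Start with $U=B\times\{1,\dots,S\}$, and repeat the following until $U$ is empty.
\begin{itemize}
\item Choose a central element $(q,s)$ of $U$, and run $q$ unless this has been done before.
\item If $\hp_q\leq2^{-s}$, delete from $U$ all pairs $\preceq(q,s)$. Otherwise delete all pairs $\succeq(q,s)$.
\end{itemize}

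Let $\hM$ be the set of models that have been run, and define $\hf$ by \eqref{eq:select}. Step 1 is what keeps the number of steps small. On an antichain of $K$ models, for instance, the product poset has $(S+1)^K$ ideals, although $K$ runs suffice.

\subsection{An upper bound}

The collection $\hM$ has the covering property of the dyadic grid. The following statement is deterministic.

\begin{prop}\label{prop:cover}
Whatever the values $\hp_q$ are, $|\hM|\leq9h(S)$. Suppose that $\gamma_m\geq1/t$ is nondecreasing along $\preceq$ and that $\hp_q\leq\gamma_q$ for all $q\in\hM$. Then for every $m$ with $\gamma_m\leq1/2$ there is a $q\in\hM$ with $q\succeq m$ and $\hp_q\leq2\gamma_m$.
\end{prop}

\begin{theo}\label{th:main}
Let $\delta\in(0,1)$ and $L:=9h(S)$, and let Assumption~\ref{ass:run} hold with $\alpha=\delta/L$. The estimator makes at most $L$ runs, and with probability at least $1-\delta$,
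\[
R(\hf)\leq\min_{m\in\cM}\{R_m+4\gamma_m\}.
\]
In particular, with the Rademacher penalties of Lemma~\ref{lem:rad},
\begin{equation}\label{eq:radoracle}
R(\hf)\leq\min_{m\in\cM}\Big\{R_m+8\rho_m(n_m)+28\sqrt{\ln(4L/\delta)/n_m}\Big\}.
\end{equation}
\end{theo}

The upper and lower bounds match.

\begin{coro}\label{cor:price}
Let $C\geq28$, $t\geq4(12C)^4$ and $\ln(72|\cM|)\leq\sqrt{\lfloor t/3\rfloor}$. Up to factors depending only on $C$, the smallest price in the oracle model is $h(S)$ for the task of Theorem~\ref{th:lower}\,(i), and $a(S)$ for the task of Theorem~\ref{th:lower}\,(ii).
\end{coro}

\begin{rem}\label{rem:book}
As in \citet{ABD12}, we charge for the training of models and not for manipulating their indices. The lower bound does not charge for the latter either. Finding central elements in a general poset may be expensive. If $B$ is a chain, it amounts to counting lattice paths and takes time polynomial in $|\cM|$ and $S$. For any poset one may partition $B$ into $w\leq a(S)/S$ chains and apply Step 2 to each chain separately. This variant needs only polynomial time and has the same covering property. A chain of $K$ models requires at most $4\log\binom{K+S}S$ runs, so the price of the variant is at most a numerical multiple of $a(S)\log(1+|\cM|/a(S))$. This is optimal in Cases [N] and [U].
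\end{rem}

\subsection{Fast rates}

Localized penalties bound the excess risk rather than the deviation of the empirical risk, and can be much smaller than $n_m^{-1/2}$ (cf.\ \citet{BBM05}, \citet{Kol06}). The same collection $\hM$ can be used with them. Let $f^*$ be a reference function, and put $\cE(f):=R(f)-R(f^*)$ and $\cE_m:=R_m-R(f^*)$.

\begin{assumption}\label{ass:fast}
\begin{itemize}
\item[(i)] For a known $\eta\geq1$ and all $f\in\bigcup_m\cF_m$, we have $\Ex(\ell(Z,f)-\ell(Z,f^*))^2\leq\eta\,\cE(f)$.
\item[(ii)] There are $\kappa\geq1$ and deterministic $\gamma_m\geq0$, nondecreasing along $\preceq$, such that a run of $m$ satisfies $\cE(\hf_m)\leq\kappa(\cE_m+\hp_m)$ and $\hp_m\leq\gamma_m$ with probability at least $1-\alpha$.
\item[(iii)] The loss of $\hf_m$ can be evaluated on $n_m$ observations in time $t$, where $1\leq n_m\leq t$ and $n_m$ is nonincreasing along $\preceq$.
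\end{itemize}
\end{assumption}

Put $L:=9h(S)$, $x:=\ln(L^2/\delta)$ and $v_m:=3\eta x/n_m$. Build $\hM$ as in Section~\ref{sec:def}, with $\hp_q+4\eta x/n_q$ in place of $\hp_q$. Then draw a new sequence $Z_1',Z_2',\dots$ and evaluate each $\hf_q$, $q\in\hM$, on its first $n_q$ terms. For $q,r\in\hM$ let $\Delta(q,r)$ be the mean of $\ell(Z_i',\hf_q)-\ell(Z_i',\hf_r)$ over $i\leq\min(n_q,n_r)$. We select by pairwise comparisons, in the manner of \citet{GL11}:
\begin{equation}\label{eq:GL}
\widetilde m\in\argmin_{q\in\hM}\Gamma(q),\qquad\Gamma(q):=v_q+\max_{r\in\hM}\{\Delta(q,r)-v_r\}.
\end{equation}

\begin{theo}\label{th:fast}
Let $\delta\in(0,1/2)$ and let Assumption~\ref{ass:fast} hold with $\alpha=\delta/L$. The runs and evaluations take time at most $2Lt$, and with probability at least $1-2\delta$,
\[
\cE(\hf_{\widetilde m})\leq6\kappa\min_{m\in\cM}\Big\{\cE_m+2\gamma_m+\frac{8\eta x}{n_m}\Big\}.
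\]
\end{theo}

\paragraph{Conclusion.} Data-dependent penalties can be used under a computational budget for any partially ordered family of models. Their price is $h(\lceil\log t\rceil)$, compared with $a(\lceil\log t\rceil)$ for known penalties. Theorem~\ref{th:lower} is a worst-case statement about procedures that treat the classes as black boxes. It does not exclude a lower price for special classes and losses, and we do not claim a matching lower bound under Assumption~\ref{ass:fast}.

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{lem:rad}}

Write $n=n_m$, $\rho=\rho_m(n)\geq0$ and $v=\sqrt{x/n}$. We use symmetrization, the bounded differences inequality and Hoeffding's inequality (see \citet{Massart07}). Outside events of probabilities $e^{-x}$, $e^{-x}$ and $2e^{-x}$ they give, respectively,
\begin{equation}\label{eq:dev}
R(\hf_m)\leq\hR_m+2\rho+v/\sqrt2,\qquad\hR_m\leq R_m+v/\sqrt2,\qquad|\widehat\rho_m-\rho|\leq\sqrt2\,v.
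\end{equation}
The last bound implies $2\rho+v/\sqrt2\leq\hp_m\leq2\rho+7v$, and \eqref{eq:run} follows. The quantity $\rho_m(n)$ is nondecreasing in $m$. It is nonincreasing in $n$, because a mean of $n+1$ terms is the average of its leave-one-out means. Hence $\gamma_m$ is nondecreasing along $\preceq$. Finally $\gamma_m\geq1/t$ since $n_m\leq t$.\hfill$\square$

\subsection{Proof of Theorem \ref{th:lower}}

A \emph{$k$-layering} of a poset $V$ is an order-preserving map $\varphi:V\to\{1,\dots,k\}$. Its \emph{layers} are the possibly empty sets $\varphi^{-1}(s)$. Put
\[
\Lambda_V(k):=\max_\varphi\sum_{s=1}^k\log J(\varphi^{-1}(s)),\qquad\Lambda(k):=\Lambda_\cM(k).
\]
Lemma~\ref{lem:layer} below shows that $h(k)\leq6\Lambda(k)$. We construct instances in which each layer hides an antichain, and show that the procedure has to find these antichains.

\paragraph{The instances.} Put
\[
\theta:=\frac1{12C},\qquad d:=\lfloor\theta n\rfloor,\qquad S_0:=\Big\lfloor\frac{\log n}{4\log(1/\theta)}\Big\rfloor,\qquad\eps_s:=\theta^{S_0-s}\quad(0\leq s\leq S_0).
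\]
We have $n\geq t/4\geq\theta^{-4}$, so that $S_0\geq1$ and $\eps_0\geq n^{-1/4}$. Moreover
\begin{equation}\label{eq:S0}
S\leq2\log n\leq16\log(12C)\,S_0.
\end{equation}
Let $N\geq n^2$ be an integer so large that $4\sqrt n\,(T^2/N^2+1/N)\leq1/4$. The observations are pairs $(X,Y)\in\{1,\dots,N\}\times\{-1,1\}$. The functions $f$ map $\{1,\dots,N\}$ to $[-1,1]$, and $\ell((x,y),f)=(1-yf(x))/2$. For $\xi\in\{-1,1\}^N$ let $X$ be uniform and $Y=\xi(X)$. Then
\[
R(f)=\frac{1-\langle f,\xi\rangle}2,\qquad\langle f,\xi\rangle:=\frac1N\sum_xf(x)\xi(x).
\]
Define
\[
\cB_s:=\{f:\|f\|_\infty\leq\eps_s\},\qquad\cG_s:=\{f\in\cB_s:|f(x)|>\eps_{s-1}\text{ for at most $d$ points }x\},
\]
so that $\cB_{s-1}\subset\cG_s\subset\cB_s$.

Fix an $S_0$-layering of $\cM$ with layers $\cM_s$. Call $D\subset\cM$ \emph{admissible} if each $D\cap\cM_s$ is an antichain. Let $I_s$ be the ideal of $\cM_s$ generated by $D\cap\cM_s$, and let $I:=\bigcup_sI_s$. The \emph{null instance} $(D,\xi)$ has
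\[
\cF_m=\cG_s\quad(m\in I_s),\qquad\cF_m=\cB_s\quad(m\in\cM_s\setminus I_s).
\]
For $m^*\in D\cap\cM_s$, the \emph{alternative} $(D,\xi,m^*)$ differs only in that $\cF_{m^*}=\cG_s\cup\{\eps_s\xi\}$. All these families respect the order. For the alternative this holds because $m^*$ is maximal in $I_s$, so that every model above it contains $\cB_s$.

A call with points $(x_i,y_i)$ and weights $w_i$ asks for a maximizer of $\sum_xW(x)f(x)$, where $W(x):=\sum_{i:x_i=x}w_iy_i$. With $\sign0=0$, we choose the following maximizers.
\begin{itemize}
\item For $\cB_s$ the answer is $\eps_s\sign W$.
\item For $\cG_s$ it is $\eps_s\sign W$ on the $d$ points with largest $|W|$, ties being broken by the smaller $x$, and $\eps_{s-1}\sign W$ elsewhere.
\item For $\cG_s\cup\{\eps_s\xi\}$ it is the same as for $\cG_s$, unless $\eps_s\xi$ is strictly better.
\end{itemize}
A call with at most $d$ points receives the answer $\eps_s\sign W$ in all three cases. We say that the other calls are \emph{large}. Their number is at most $Q:=\lfloor T/(d+1)\rfloor$, and
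\begin{equation}\label{eq:TQ}
T\geq Q\,\theta n\geq Q\,\theta t/4.
\end{equation}

\paragraph{The penalties.} Let $r$ be $n$ minus the number of distinct values among $X_1,\dots,X_n$. Then $\Ex r\leq n^2/N\leq1$. Every $f\in\cG_s$ satisfies $n^{-1}\sum_i|f(X_i)|\leq\eps_{s-1}+\eps_s(d+r)/n$. Also $\Ex|n^{-1}\sum_i\sigma_i|\leq n^{-1/2}$. Hence, for $m\in I_s$ and in both kinds of instance,
\[
\rho_m(n)\leq\frac{\eps_s}2\Big(\theta+\frac{d+1}n+\frac1{\sqrt n}\Big)\leq2\theta\eps_s.
\]
For the other $m\in\cM_s$ we have $\rho_m(n)\leq\eps_s/2$. Since $n^{-1/4}\leq\eps_0\leq\theta\eps_s$, the numbers
\begin{equation}\label{eq:bar}
\bar\gamma_m:=3\theta\eps_s\quad(m\in I_s),\qquad\bar\gamma_m:=\eps_s\quad(m\in\cM_s\setminus I_s)
\end{equation}
satisfy $\bar\gamma_m\geq\rho_m(n)+n^{-1/4}$. They are nondecreasing along $\preceq$ and depend only on $D$. In part (ii) these are the numbers given to the procedure.

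Under the alternative $(D,\xi,m^*)$ with $m^*\in\cM_s$, we have $R_{m^*}+C\bar\gamma_{m^*}\leq1/2-\eps_s/4$. In both parts of the theorem, \eqref{eq:goal} therefore implies
\begin{equation}\label{eq:corr}
\langle\hf,\xi\rangle\geq\eps_s/2\geq n^{-1/4}/2.
\end{equation}

\paragraph{Each element of $D$ must receive a large call.} Draw $\xi$ uniformly. Let $\omega$ consist of $\xi$, the sequence of observations and the internal randomness of the procedure. Let $\hf_0$ be the output on the null instance, and let $D'\subset D$ be the set of elements of $D$ that receive a large call in this execution.

On the null instance the answers to calls do not involve $\xi$. So $\hf_0$ depends on $\xi$ only through at most $T$ observed labels. The other labels remain independent uniform signs, which gives $\Ex\langle\hf_0,\xi\rangle^2\leq T^2/N^2+1/N$. By Markov's inequality and the choice of $N$, the function $\hf_0$ satisfies $\langle\hf_0,\xi\rangle\geq n^{-1/4}/2$ with probability at most $1/4$.

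If $m^*\notin D'$, the executions on $(D,\xi)$ and $(D,\xi,m^*)$ with the same $\omega$ coincide. On the alternative, \eqref{eq:corr} has probability at least $1/2$. Consequently
\begin{equation}\label{eq:hit}
\Pb(m^*\in D')\geq1/4\qquad\text{for every admissible $D$ and every }m^*\in D.
\end{equation}

\paragraph{Proof of (ii).} Let $D$ have height at most $S_0$ and size $a(S_0)$. By the first part of Lemma~\ref{lem:layer}, it is admissible for some layering. Then \eqref{eq:hit} gives $Q\geq\Ex|D'|\geq a(S_0)/4$. We conclude with \eqref{eq:basic}, \eqref{eq:S0} and \eqref{eq:TQ}.

\paragraph{Proof of (i).} Take a layering that attains $\Lambda:=\Lambda(S_0)$. Draw $D$ uniformly among the $2^\Lambda$ admissible sets, independently of $\omega$. For a chain this produces independent binary searches in consecutive intervals, as in the lower bound of \citet{BMSS26} for learning monotone functions. For a general poset we use an encoding argument.

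For each large call of the null execution, record whether the called model lies in $D$, in $I\setminus D$, or outside $I$. Pad this record to a word $\tau$ of length $Q$ over three letters. By induction on the calls, $(\omega,\tau)$ determines the whole execution, and hence $D'$. Writing $\Ent$ for the Shannon entropy in bits, we have
\begin{equation}\label{eq:ent1}
\Ent(D\mid\omega,\tau)\geq\Lambda-Q\log3.
\end{equation}

To bound this entropy from above, fix a total order on $\cM$ and list $D$ increasingly as $m_1,\dots,m_{|D|}$. Let $\pi(m\mid m_1,\dots,m_{j-1})$ be the probability that the list has a $j$th term equal to $m$, given that it begins with $m_1,\dots,m_{j-1}$. The numbers $u_j(D):=-\log\pi(m_j\mid m_1,\dots,m_{j-1})$ are nonnegative, and their sum is at most $\Lambda$.

Given $D'$, generate a random list by repeatedly choosing one of three actions, each with probability $1/3$:
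\begin{itemize}
\item stop;
\item append the first element of $D'$ that is not yet listed;
\item append an element drawn from the sub-probability $\pi(\,\cdot\mid\text{current list})$.
\end{itemize}
The generation fails if the chosen action cannot be carried out. Since $D'\subset D$, the list of $D$ is generated with probability at least $3^{-|D|-1}\prod_{j:m_j\notin D'}2^{-u_j(D)}$. Gibbs' inequality and \eqref{eq:hit} now yield
\begin{equation}\label{eq:ent2}
\Ent(D\mid\omega,\tau)\leq(\Ex|D|+1)\log3+\Ex\sum_{j:m_j\notin D'}u_j(D)\leq(\Ex|D|+1)\log3+\tfrac34\Lambda.
\end{equation}
By \eqref{eq:hit} again, $0<\Ex|D|\leq4\,\Ex|D'|\leq4Q$. In particular $Q\geq1$. Combining \eqref{eq:ent1} and \eqref{eq:ent2} gives $\Lambda\leq4(5Q+1)\log3\leq39Q$. Lemma~\ref{lem:layer} then shows that $Q\geq h(S_0)/234$. We conclude with \eqref{eq:basic}, \eqref{eq:S0} and \eqref{eq:TQ}.\hfill$\square$

\paragraph{Technical assertions.}

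\begin{lem}\label{lem:peel}
Remove $k$ times a largest antichain from $\cM$. Let $A$ be the removed set and $w$ the width of $B=\cM\setminus A$. Then $kw\leq|A|\leq a(k)$.
\end{lem}

\begin{proof}
An antichain of $B$ is available at each of the $k$ removals, so each removed antichain has at least $w$ elements. As a union of $k$ antichains, $A$ has height at most $k$.
\end{proof}

\begin{lem}\label{lem:split}
A finite poset $V$ of width at most $w$ has an ideal $I$ with $J(I)\,J(V\setminus I)\geq J(V)^2/6^w$.
\end{lem}

\begin{proof}
To a triple of ideals associate the nested triple formed by the elements that lie in all three, in at least two, and in at least one of them. These sets are again ideals. Partition $V$ into at most $w$ chains. An ideal meets each chain in an initial segment, and on each chain the nested triple determines the three original segments up to a permutation. So a nested triple has at most $6^w$ preimages. The number of nested triples with middle term $I$ is $J(I)J(V\setminus I)$. Therefore $J(V)^3\leq6^w\sum_IJ(I)J(V\setminus I)$, and the sum has $J(V)$ terms.
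\end{proof}

\begin{lem}\label{lem:layer}
For every $X\subset\cM$ of height at most $k$, there is a $k$-layering of $\cM$ whose layers meet $X$ in antichains. Moreover, $a(k)\leq\Lambda(k)$ and $h(k)\leq6\Lambda(k)$.
\end{lem}

\begin{proof}
Let $\psi_X(m)\in\{0,\dots,k\}$ be the height of $\{q\in X:q\preceq m\}$. This map is order-preserving. With $\max\emptyset=0$, we have
\begin{equation}\label{eq:psi}
m\in X\iff\psi_X(m)>\max_{q\prec m}\psi_X(q).
\end{equation}
Thus $\max(1,\psi_X)$ is a layering as required. A layer containing an antichain of size $j$ has at least $2^j$ antichains, which gives $a(k)\leq\Lambda(k)$.

Take $A$, $B$ and $w$ from Lemma~\ref{lem:peel}. A layering $\varphi$ of $B$ extends to $\cM$ by $m\mapsto\max(\{1\}\cup\{\varphi(q):q\in B,\,q\preceq m\})$. Hence $\Lambda_B(k)\leq\Lambda(k)$. Define the integer $j$ by $2^j\leq k<2^{j+1}$, and put $\Sigma:=\sum_{r=0}^j\Lambda_B(2^r)$.

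By \eqref{eq:psi}, applied in $B$, the subsets of $B$ of height at most $k$ inject into the order-preserving maps from $B$ to $\{0,\dots,2^{j+1}-1\}$. An order-preserving map $\psi$ into $\{0,\dots,2^{r+1}-1\}$ is determined by $\lfloor\psi/2\rfloor$ and, in each of the $2^r$ level sets of $\lfloor\psi/2\rfloor$, by the ideal on which $\psi$ is even. By induction on $r$ there are at most $2^\Sigma$ maps. So $h(k)\leq|A|+\Sigma$.

Now split each layer of an optimal $2^r$-layering of $B$ according to Lemma~\ref{lem:split}. This gives a $2^{r+1}$-layering and shows that
\[
2\Lambda_B(2^r)\leq\Lambda_B(2^{r+1})+2^rw\log6.
\]
Summing over $r<j$ yields $2(\Sigma-\Lambda_B(2^j))\leq\Sigma+2^jw\log6$, that is, $\Sigma\leq2\Lambda_B(2^j)+2^jw\log6$. We have $\Lambda_B(2^j)\leq\Lambda(k)$ and $2^jw\leq|A|\leq a(k)\leq\Lambda(k)$. Therefore $h(k)\leq(3+\log6)\Lambda(k)\leq6\Lambda(k)$.
\end{proof}

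\subsection{Proof of Proposition \ref{prop:read}}

Consider the integers $k$ with $12\leq k\leq(\log t)/2$, and let $G$ be their number. Put $\eps_k:=2C\sqrt{2^{k+1}(k+2)/t}$. For large $t$ we have $G\geq(\log t)/4$ and $\eps_k<1/2$. Under $P_0$ all coordinates are independent fair bits. For $j$ in the block $\{2^k,\dots,2^{k+1}-1\}$, let $P_j$ differ from $P_0$ only in that $Z_j$ has mean $1/2-\eps_k$. Since $C\gamma_j\leq\eps_k/2$, inequality \eqref{eq:goal} under $P_j$ forces the output to be $j$.

Suppose that $T\leq Gt/(2000C^2)$. Let $N_k$ be the number of reads of length at least $2^k$. Then $\sum_k2^kN_k\leq2T$, so $\Ex_0N_k\leq2T/(2^kG)$ for some $k$, which we now fix. With $\nu:=16T/(2^kG)$ we have $P_0(N_k>\nu)\leq1/8$.

The event $\{N_k>\nu\}$ and the disjoint events $E_j:=\{N_k\leq\nu,\text{ the output is }j\}$ depend on block $k$ only through its first $\lfloor\nu\rfloor$ sampled copies. Let $L_j$ be the likelihood ratio of $P_j$ to $P_0$ for these copies. Under $P_0$ the $L_j$ are independent with mean one, and
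\[
\Ex_0L_j^2\leq\exp(4\eps_k^2\nu)=\exp\big(512C^2(k+2)T/(Gt)\big)\leq2^{k/2}.
\]
In particular, their average has variance at most $2^{-k/2}$. The Cauchy--Schwarz inequality gives
\[
2^{-k}\sum_jP_j(N_k>\nu)\leq\tfrac18+2^{-k/4},\qquad
2^{-k}\sum_jP_j(E_j)\leq\Big(2^{k/2}\,2^{-k}\sum_jP_0(E_j)\Big)^{1/2}\leq2^{-k/4}.
\]
Since $k\geq12$, the average probability of success is at most $3/8$. This is a contradiction.\hfill$\square$

\subsection{Proof of Proposition \ref{prop:cover}}

\paragraph{Size of the collection.} Let $e$ be the central element chosen at some stage of Step 2. The ideals of $U$ that contain $e$ correspond bijectively to the ideals of $U\setminus\{u:u\preceq e\}$. Those that do not contain $e$ are the ideals of $U\setminus\{u:u\succeq e\}$. Whichever deletion is made, $J(U)$ is therefore multiplied by at most $5/6$. As $\log(6/5)>1/4$, there are at most $4\log J(B\times\{1,\dots,S\})$ stages.

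Consider an antichain of $B\times\{1,\dots,S\}$. It has the form $\{(m,s(m)):m\in X\}$ with $X\subset B$, and $s(\cdot)$ is strictly decreasing along chains of $X$. So $X$ has height at most $S$, which leaves at most $2^{h(S)}$ choices for $X$. Partition $B$ into $w$ chains, where $w$ is its width. Given $X$, the restriction of $s(\cdot)$ to one of these chains is determined by its set of values. This leaves at most $2^{Sw}$ choices for $s(\cdot)$. By Lemma~\ref{lem:peel} and \eqref{eq:basic},
\[
|\hM|\leq|A|+4\,(h(S)+Sw)\leq5a(S)+4h(S)\leq9h(S).
\]

\paragraph{Covering property.} If $m\in A$, take $q=m$. Let $m\in B$, and let $s$ be the largest integer with $\gamma_m\leq2^{-s}$. Then $2^{-s}<2\gamma_m$, and $1\leq s\leq S$ because $2^{-S}\leq1/t\leq\gamma_m\leq1/2$. The pair $(m,s)$ is deleted at some stage, say when $(q,s')$ is chosen. If $\hp_q>2^{-s'}$, then $q\preceq m$ and $s'\leq s$, so that
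\[
\hp_q>2^{-s'}\geq2^{-s}\geq\gamma_m\geq\gamma_q.
\]
This contradicts $\hp_q\leq\gamma_q$. Hence $\hp_q\leq2^{-s'}$, with $q\succeq m$ and $s'\geq s$. It follows that $\hp_q\leq2^{-s}<2\gamma_m$.\hfill$\square$

\subsection{Proof of Theorems \ref{th:known} and \ref{th:main}}

In Theorem~\ref{th:known} the collection $\hM$ is a union of at most $S$ antichains, so $|\hM|\leq a(S)$. In Theorem~\ref{th:main} we have $|\hM|\leq L$ by Proposition~\ref{prop:cover}. Each run uses new observations. Conditionally on the earlier runs, it therefore violates \eqref{eq:run} with probability at most $\alpha$. In both cases \eqref{eq:run} holds for all $q\in\hM$ on an event of probability at least $1-\delta$. We work on this event.

Fix $m\in\cM$. If $\gamma_m>1/2$, then $R(\hf)\leq1\leq R_m+4\gamma_m$. Otherwise there is a $q\in\hM$ with $q\succeq m$ and $\hp_q\leq2\gamma_m$. For Theorem~\ref{th:known}, take a maximal element above $m$ in the dyadic level of $m$. For Theorem~\ref{th:main}, use Proposition~\ref{prop:cover}. By \eqref{eq:run} and \eqref{eq:select},
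\[
R(\hf)\leq\hR_{\hm}+\hp_{\hm}\leq\hR_q+\hp_q\leq R_q+2\hp_q\leq R_m+4\gamma_m.
\]
Inequality \eqref{eq:radoracle} now follows from Lemma~\ref{lem:rad}.\hfill$\square$

\subsection{Proof of Corollary \ref{cor:price}}

The lower bounds are Theorem~\ref{th:lower}. For the upper bounds take $\delta=1/2$. Since $L\leq9|\cM|$, we have $\ln(4L/\delta)\leq\sqrt n$. So \eqref{eq:radoracle} solves task (i) with $C=28$ at cost at most $9h(S)t$.

For task (ii), let the numbers $\gamma_m$ be given. Put $\alpha=1/(2a(S))$ and $x=\ln(2/\alpha)\leq\sqrt n$. The first two bounds in \eqref{eq:dev} show that Assumption~\ref{ass:run} holds with the deterministic penalty $\hp_m=2\gamma_m$, and with $2\gamma_m$ in place of $\gamma_m$. Theorem~\ref{th:known} then solves the task with $C=8$ at cost at most $a(S)t$.\hfill$\square$

\subsection{Proof of Theorem \ref{th:fast}}

There are at most $L$ runs and $L$ evaluations, each taking time at most $t$. With probability at least $1-\delta$, all runs satisfy the two bounds of Assumption~\ref{ass:fast}\,(ii). Condition on the runs, and write $e_q:=\cE(\hf_q)\geq0$.

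The summands of $\Delta(q,r)$ have mean $e_q-e_r$ and deviate from it by at most $2$. By Assumption~\ref{ass:fast}\,(i) their variance is at most $2\eta(e_q+e_r)$. Apply Bernstein's inequality to each ordered pair $(q,r)$, with $k=\min(n_q,n_r)$. With probability at least $1-L^2e^{-x}=1-\delta$, all pairs satisfy
\[
|\Delta(q,r)-(e_q-e_r)|\leq\sqrt{\frac{4\eta(e_q+e_r)x}k}+\frac{2x}{3k}\leq\frac{e_q+e_r}2+v_q+v_r.
\]
On this event, \eqref{eq:GL} gives for every $q\in\hM$
\[
\Gamma(q)\leq\tfrac32e_q+2v_q,\qquad
\Gamma(\widetilde m)\geq v_{\widetilde m}+\Delta(\widetilde m,q)-v_q\geq\tfrac12e_{\widetilde m}-\tfrac32e_q-2v_q.
\]
Since $\Gamma(\widetilde m)\leq\Gamma(q)$, we obtain
\begin{equation}\label{eq:fastq}
e_{\widetilde m}\leq6e_q+8v_q\leq6\kappa\big(\cE_q+\hp_q+4\eta x/n_q\big).
\end{equation}
The numbers $\gamma_m':=\gamma_m+4\eta x/n_m$ are nondecreasing along $\preceq$ and at least $1/t$. They bound the penalties used to build $\hM$. If $\gamma_m'>1/2$, then $e_{\widetilde m}\leq1\leq6\kappa(\cE_m+2\gamma_m')$. Otherwise Proposition~\ref{prop:cover} provides a $q\in\hM$ with $q\succeq m$ and $\hp_q+4\eta x/n_q\leq2\gamma_m'$. Since $\cE_q\leq\cE_m$, the same bound follows from \eqref{eq:fastq}.\hfill$\square$

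\end{document}
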